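# The Tsallis factor and the dual formalisms of nonextensive thermodynamics for interacting open systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The two formalisms of nonextensive thermodynamics for open systems are linked by the Tsallis factor. We evaluate this factor for interacting systems of short or long range, in terms of the microcanonical entropy density $s(u,n)$, which need not be concave. For a finite system we give bounds that are uniform in $q$. For lattice systems in the thermodynamic limit, the maximum Rényi entropy per volume tends to an explicit envelope of $s$, which depends on $q$ only through $\kappa=\lim(1-q)V$. The envelope is quasiconcave for fixed $q<1$, concave for $q=1$ and constant for fixed $q>1$. The result for $q<1$ also holds for superstable gases. At fixed $q<1$ the energy is convexified in the particle number but not in the entropy. Coexisting phases therefore share their entropy density and chemical potential, their temperatures can differ, and the heat capacity can be negative. We also obtain the grand partition function to leading exponential order and the exact rule for differentiating the Tsallis factor.

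**Keywords:** Tsallis factor; open system; thermodynamic limit; ensemble equivalence; quasiconcave envelope

**PACS:** 05.70.Ce; 05.20.Gg; 05.70.Fh

## 1. Introduction

Nonextensive statistical mechanics replaces the Gibbs weight by a power law that maximizes the $q$-entropy [1]. The constraints can be imposed with unnormalized [2] or normalized [3] $q$-averages, and the temperature of the zeroth law differs from the inverse Lagrange multiplier [4]. Zheng and Du [5] arranged these choices into two parallel formalisms, the physical set (P-set) and the Lagrange set (L-set). Zheng, Yu and Du [6] extended the scheme to open systems. They linked the two sets by the Tsallis factor $c=\sum_i p_i^q$, and proposed the rule that $c$ can be taken out of derivatives at constant entropy or volume. They did not calculate $c$, and they approximated the grand partition function by that of a closed gas. They left open the case of small or long-range systems, where the heat capacity might be negative.

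Other work has treated special cases. For finite closed systems, the optimization problem was recently examined in [7]. Toral and Salazar [8] found numerically that the Tsallis and microcanonical ensembles of several Ising models agree for $q\le1$ and disagree for $q>1$. Agreement of the Rényi and Gibbs ensembles in large systems was shown for the ideal gas [9] and for local Hamiltonians [10]. Bunte and Lapidoth [11] proved that, under mean cost constraints on a stationary process, the maximum Rényi entropy rate is the Shannon value for orders above one and the logarithm of the support size for orders below one. For nonconcave entropies, the Gibbs ensemble gives the concave envelope [12], and suitably modified weights can recover more of the entropy [13,14]. To our knowledge, none of this work determines what the $q$-entropy selects in an interacting system when both energy and particle number fluctuate.

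We answer this question for all $q>0$, allowing $q$ to depend on the volume. Section 2 derives the exact links between the two sets. Section 3 bounds the Tsallis factor of a finite system. Section 4 gives the main result, the thermodynamic limit. Section 5 derives the balance conditions between coexisting phases, and section 6 solves a model with negative heat capacity. Section 7 concludes. The limit theorems are proved in the Appendices.

## 2. The dual $q$-distribution functions and the exact links

We set Boltzmann's constant to one and write $\varepsilon=1-q$ and $\alpha=1/q$. Microstate $i$ has energy and particle number $X_i=(E_i,N_i)$. Both sets use this one spectrum, as in the derivation of the links in [6]. For now it is finite and does not lie on a line.

In terms of the escort probabilities $\pi_i=p_i^q/c$, one has $c=1/\|\pi\|_\alpha$, where $\|\pi\|_\alpha=(\sum_i\pi_i^\alpha)^{1/\alpha}$. The Tsallis and Rényi entropies are

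$$S=\frac{c-1}{\varepsilon},\qquad R=\frac{\ln c}{\varepsilon}=-\frac1\varepsilon\ln\|\pi\|_\alpha ,\tag{1}$$

and both reduce to the Shannon entropy at $q=1$. Since $S$ increases with $R$, the L-set is defined by

$$R(X)=\max\Big\{R(\pi):\ \sum_i\pi_iX_i=X\Big\},\qquad X=(U,N).\tag{2}$$

Let $0<q<1$, and let $X$ be interior to the convex hull of the spectrum. For a vector $b$, put $\ell_i=[1-\varepsilon\,b\cdot(X_i-X)]_+$. For every admissible $\pi$, Hölder's inequality gives $1\le\sum_i\pi_i\ell_i\le\|\pi\|_\alpha\|\ell\|_{1/\varepsilon}$. Hence

$$R(X)\le\ln\bar Z(b),\qquad \bar Z(b)=\sum_i\ell_i^{1/\varepsilon}.\tag{3}$$

Because $X$ is interior, $\bar Z\to\infty$ as $|b|\to\infty$, so $\bar Z$ has a minimum. There $\sum_i\ell_i^{q/\varepsilon}(X_i-X)=0$. Thus $\pi_i\propto\ell_i^{q/\varepsilon}$ is admissible, and it makes both inequalities equalities. Therefore

$$R(X)=\min_b\ln\bar Z(b),\qquad p_i=\ell_i^{1/\varepsilon}/\bar Z .\tag{4}$$

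This is the known power law [3,15], and (4) is a form of the duality studied in [16].

Write the minimizer as $b=(1,-\mu)/\Theta$, and suppose $\Theta>0$. The right side of (3) touches $R$ from above, so their derivatives in $X$ and $V$ agree wherever $R$ is differentiable. Using $\sum_i\ell_i^{q/\varepsilon}=\bar Z$ and $dS=c\,dR$, we get

$$dU=\Theta\,dR-P\,dV+\mu\,dN=T\,dS-P\,dV+\mu\,dN,\qquad \Theta=cT,\tag{5}$$

with $P=-\sum_i\pi_i\,\partial E_i/\partial V$. Here $T$ is the L-temperature and $\Theta$ is the physical temperature of [4].

We mark the P-set by primes. Its averages use the weights $p_i^q$, so $U'=cU$, $N'=cN$ and $P'=cP$. Since $dc=\varepsilon\,dS$, any pair $A'=cA$ obeys

$$dA'=c\,dA+\varepsilon A\,dS .\tag{6}$$

This is the exact form of the rule of [6]. For $A\neq0$, the factor $c$ can be taken out of a derivative precisely when the entropy is stationary in that direction. Constant volume is not enough.

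Applying (6) to $U$ and $N$ gives

$$dU'=T'dS-P'dV+\mu\,dN',\qquad T'=cT+\varepsilon(U-\mu N).\tag{7}$$

For $T'>0$, substitution in (4) gives the P-set distribution,

$$p_i=\frac{1}{Z'}\Big[1-\varepsilon\frac{E_i-\mu N_i}{T'}\Big]_+^{1/\varepsilon},\qquad Z'=\sum_i\Big[1-\varepsilon\frac{E_i-\mu N_i}{T'}\Big]_+^{1/\varepsilon}.\tag{8}$$

Equation (7) is the open-system version of the temperature map of [3]. It shows that the two sets have the same chemical potential, which [6] assumes. It also shows that the assumed duality $T'=cT$ holds only when $U=\mu N$.

All these links are determined by $c=e^{\varepsilon R}$. We now turn to its calculation.

## 3. The Tsallis factor and the stability conditions for finite systems

Let $q>0$. Take nonempty sets of microstates $A_1,\dots,A_M$ with sizes $\Omega_j$, and weights $w_j\ge0$ that sum to one. Define

$$B(w)=-\frac1\varepsilon\ln\sum_jw_j\Omega_j^{-\varepsilon},\tag{9}$$

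which is $\sum_jw_j\ln\Omega_j$ at $q=1$. It is nondecreasing in each $\Omega_j$. We need two inequalities:

$$R(\pi)\ge B(w)\quad\text{if $\pi$ mixes the uniform distributions on the $A_j$ with weights $w_j$,}\tag{10}$$

$$R(\pi)\le B(w)+\ln M\quad\text{if the $A_j$ form a partition and $w_j=\pi(A_j)$.}\tag{11}$$

They follow from the monotonicity and the weak chain rule of Arimoto's conditional entropy [17,18], and the direct proofs are short.

Let $q<1$. The uniform distribution on $A_j$ has norm $\Omega_j^{-\varepsilon}$, so (10) is Minkowski's inequality. The sets may overlap here. For (11), put $v_j=w_j\Omega_j^{-\varepsilon}$. Convexity gives $\sum_{i\in A_j}\pi_i^\alpha\ge v_j^\alpha$, and so

$$\|\pi\|_\alpha\ge\|v\|_\alpha\ge M^{-\varepsilon}\sum_jv_j .$$

For $q>1$ each of these inequalities reverses, and so does the sign of $\varepsilon$. Thus (10) and (11) are unchanged. The case $q=1$ follows by continuity.

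Taking the $A_j$ to be the degenerate levels gives the following bounds.

**Theorem 1.** Let the spectrum consist of $M$ distinct points $X_j$ with degeneracies $\Omega_j$. Let $B(X)$ be the maximum of (9) subject to $\sum_jw_jX_j=X$. Then, for every $q>0$,

$$B(X)\le R(X)\le B(X)+\ln M.\tag{12}$$

Both bounds can be attained. The lower one is attained at a vertex of the convex hull, and the upper one at the centroid of a nondegenerate spectrum. If $M$ grows polynomially with the volume, (12) fixes $R$ to within $O(\ln V)$, uniformly in $q$.

Next we consider stability. For $q<1$, the function $e^{-\varepsilon R(X)}$ is the minimum of a norm under linear constraints, so it is convex. For $q>1$ it is concave, by the reversed Minkowski inequality. In both cases

$$\phi_\varepsilon(R(X))\ \text{is concave in }X,\qquad\text{where }\ \phi_\kappa(r)=\frac{1-e^{-\kappa r}}{\kappa},\quad\phi_0(r)=r.\tag{13}$$

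Where $R$ is twice differentiable, this says $d^2R\le\varepsilon(dR)^2$. If $\Theta>0$, inversion to $U(R,N)$ turns it into $d^2U+\varepsilon\Theta(dR)^2\ge0$. With $C=(\partial U/\partial\Theta)_{V,N}$, the diagonal terms give

$$\Big(\frac{\partial\mu}{\partial N}\Big)_{S,V}\ge0,\qquad \frac1C\ge-(1-q).\tag{14}$$

The second condition agrees with the interpretation of $1/(1-q)$ as the heat capacity of a finite bath [19].

Differentiating $T=\Theta e^{-\varepsilon R}$ also gives

$$\Big(\frac{\partial T}{\partial U}\Big)_{V,N}=\frac1c\Big(\frac1C-\varepsilon\Big).\tag{15}$$

For $q<1$, the L-heat capacity is therefore negative whenever $C>1/\varepsilon$. This extends Abe's observation on the closed gas [20]. The positive value in [6] comes from applying the rule at constant volume.

In the next section we pass to large systems, with no restriction on the number of distinct levels.

## 4. The thermodynamic limit for interacting open systems

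Let $y_i=X_i/V$ be the energy and number densities of a microstate. Let $\Omega_V(y,r)$ count the microstates with $|y_i-y|<r$. We assume that the microcanonical entropy density exists in the usual sense [21]:

$$s(y)=\lim_{r\to0}\liminf_{V\to\infty}\frac{\ln\Omega_V(y,r)}{V}=\lim_{r\to0}\limsup_{V\to\infty}\frac{\ln\Omega_V(y,r)}{V}<\infty .\tag{16}$$

Such a function is upper semicontinuous. We assume neither concavity nor smoothness. Put $D=\{s>-\infty\}$, and let $K$ be its convex hull. We consider two classes of systems.

* **Lattice systems.** There are finitely many microstates for each $V$, and all the $y_i$ lie in one compact set. Then $s\ge0$ on $D$, the set $D$ is compact, and $s$ is bounded on it. Long-range interactions with Kac scaling are allowed.
* **Superstable gases.** Sums may be infinite or may be phase-space integrals. We require $N_i\ge0$ and $E_i\ge aN_i^2/V-a'N_i$ with $a>0$. We also require $s(u,n)$ to be nondecreasing in $u$. The maximum in (2) is read as a supremum.

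For a lattice system and a probability measure $\nu$ on $D$, define

$$m_\kappa(\nu)=-\frac1\kappa\ln\int e^{-\kappa s}d\nu,\qquad s_\kappa(x)=\sup\Big\{m_\kappa(\nu):\int y\,d\nu=x\Big\}.\tag{17}$$

The mean $m_\kappa(\nu)$ is nonincreasing in $\kappa$ and extends continuously to $[-\infty,\infty]$. At $\kappa=-\infty$, $0$ and $+\infty$ it is the essential supremum, the average and the essential infimum of $s$, respectively.

For finite $\kappa$, the function $\phi_\kappa(s_\kappa)$ is the concave envelope of $\phi_\kappa(s)$. This kind of generalized concavity was studied by Avriel [22]. In the interior of $K$, the three special cases are

$$s_{-\infty}=\max s,\qquad s_0=\text{concave envelope of }s,\qquad s_\infty(x)=\sup\{\sigma:\ x\in\operatorname{conv}\{s\ge\sigma\}\}.\tag{18}$$

The last is the quasiconcave envelope, and we use the same formula for gases.

For $\kappa<\infty$, the function $s_\kappa$ is continuous in the interior of $K$. The function $s_\infty$ is continuous almost everywhere, because each discontinuity lies on the boundary of a convex set $\{s_\infty\ge\sigma\}$ with rational $\sigma$.

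**Theorem 2.** Let $q_V>0$ and $(1-q_V)V\to\kappa\in[-\infty,\infty]$. Let $x_V\to x$, where $x$ is an interior point of $K$ at which $s_\kappa$ is finite and continuous.

(a) For a lattice system,

$$\lim_{V\to\infty}\frac{R(Vx_V)}{V}=s_\kappa(x).\tag{19}$$

(b) For a lattice system with $\kappa>-\infty$, let $\nu_V$ be the law of $y_i$ under the maximizing escort distribution. Every weak limit point of $\nu_V$ attains the supremum in (17).

(c) For a superstable gas, (19) holds when $\kappa=+\infty$.

The proof is in Appendices A and B. For a lattice system, the Tsallis factor is therefore

$$\ln c=\begin{cases}(1-q)V s_\infty(x)+o(V), & q<1\ \text{fixed},\\ \kappa\,s_\kappa(x)+o(1), & (1-q)V\to\kappa\ \text{finite},\\ (1-q)V\max s+o(V), & q>1\ \text{fixed}.\end{cases}\tag{20}$$

The first line also holds for superstable gases.

For $\kappa\ge0$ we have $s\le s_\infty\le s_\kappa\le s_0$. If $s$ is concave, as it is for short-range forces, all four coincide, even at a first-order transition.

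The proof for lattice systems works for any number of constraints. With energy as the only constraint, an entropy with a single hump is quasiconcave. Equation (19) then gives $s$ for fixed $q<1$ and $\max s$ for fixed $q>1$. This establishes, at the level of the entropy, the dichotomy observed in [8].

For finite $\kappa$ the intensive variables converge as well. Put $\kappa_V=(1-q_V)V$. By (13), the functions $\phi_{\kappa_V}(R(Vx)/V)$ are concave, and by (19) they converge pointwise. Their supergradients then converge wherever the limit is differentiable [23, Theorem 24.5]. At such a point, if $\partial_us_\kappa>0$,

$$\frac{(1,-\mu)}{\Theta}\to\nabla s_\kappa(x),\qquad T-\Theta e^{-\kappa s_\kappa}\to0,\qquad T'-\Theta-\kappa(u-\mu n)\to0 .\tag{21}$$

For fixed $q<1$, (19) gives only the convergence of $1/\Theta$ averaged over an interval of $u$. In that case, the limiting temperature below means the derivative of the limiting fundamental relation.

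We can also evaluate the grand partition function. Define

$$W(h,\mu)=\sup\{s(u,n):\ u-\mu n\le h\}.\tag{22}$$

**Theorem 3.** Fix $0<q<1$ and $\mu$, and consider a system of either class. Let $\inf_VT'_V>0$ and $T'_V/(\varepsilon V)\to h<\infty$. If $W(\cdot,\mu)$ is finite and continuous at $h$, then

$$\lim_{V\to\infty}\frac{\ln Z'}{V}=W(h,\mu).\tag{23}$$

The proof is in Appendix B. The function $W$ is the increasing branch of the microcanonical entropy of the Hamiltonian $E-\mu N$. For the mean-field Blume–Emery–Griffiths model, with $N$ the number of nonzero spins, that entropy was calculated in [24].

At a fixed P-temperature we have $h=0$. The leading order of $\ln Z'$ is then independent of both $T'$ and $q$.

The classical ideal gas is not superstable, but it behaves in the same way. Let $\mu>0$ and $\Lambda=m/2\pi\hbar^2$. Integrating (8) over the momenta gives a series of a familiar type [25],

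$$Z'=\sum_{N\ge0}\frac{V^N}{N!}\,\Big[\Lambda\Big(\mu N+\frac{T'}{\varepsilon}\Big)\Big]^{3N/2}\Big(1+\frac{\varepsilon\mu N}{T'}\Big)^{1/\varepsilon}\frac{\Gamma(1+1/\varepsilon)}{\Gamma(1+1/\varepsilon+3N/2)} .\tag{24}$$

Put $z=(2e\Lambda\mu/3)^{3/2}$. By Stirling's formula, the $N$th term is $(zV)^N/N!$ times a factor lying between constant multiples of two fixed powers of $N+1$. At fixed $T'$, therefore,

$$\ln Z'=V\Big(\frac{2e\Lambda\mu}{3}\Big)^{3/2}+O(\ln V).\tag{25}$$

This replaces the closed-gas approximation in Eq. (129) of [6].

## 5. The balance conditions between coexisting phases

Consider a lattice system with fixed $q<1$, at a point $x$ covered by Theorem 2. By part (b), every limit law has mean $x$ and is carried by $\{s\ge s_\infty(x)\}$. If $x$ is an extreme point of the convex hull of this set, the law concentrates at $x$. If $s(x)<s_\infty(x)$, it cannot concentrate at $x$, and the ensemble is a mixture of distinct macrostates. We call these macrostates coexisting phases. They are alternatives for the whole system, and need not be regions within it.

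Let $e(\sigma,n)=\min\{u:s(u,n)\ge\sigma\}$ be the microcanonical energy density, with value $+\infty$ if the set is empty. Define $e_\infty$ from $s_\infty$ in the same way. By compactness, $\{s_\infty\ge\sigma\}=\operatorname{conv}\{s\ge\sigma\}$, and so

$$e_\infty(\sigma,n)=\min\Big\{\int e(\sigma,n')\,d\lambda(n'):\ \int n'\,d\lambda=n\Big\},\tag{26}$$

where $\lambda$ is a probability measure. A boundary point of the convex hull of a compact planar set is a combination of two points of that set, so two atoms suffice.

The Gibbs ensemble convexifies the energy in $\sigma$ and $n$ together. Equation (26) shows that **the Tsallis ensemble with fixed $q<1$ convexifies it in $n$ alone**.

Suppose that (26) has a unique minimizer $\lambda$, with weights $w_1,w_2$ at $n_1<n<n_2$. Suppose also that $e$ is continuously differentiable near both points $(\sigma,n_j)$, with temperatures $T_j=\partial_\sigma e>0$ and chemical potentials $\mu_j=\partial_ne$. Put $u_j=e(\sigma,n_j)$. Since $T_j>0$, each phase has entropy density exactly $\sigma$. The common tangent in (26) supplies the other two conditions:

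$$s_1=s_2,\qquad\mu_1=\mu_2=\mu,\qquad u_1-\mu n_1=u_2-\mu n_2 .\tag{27}$$

To find the temperature, let $\sigma'\to\sigma$, and let $\lambda'$ be a minimizer at $\sigma'$ with at most two atoms. Using each minimizer as a trial measure for the other problem gives

$$\int[e(\sigma',\cdot)-e(\sigma,\cdot)]\,d\lambda'\ \le\ e_\infty(\sigma',n)-e_\infty(\sigma,n)\ \le\ \int[e(\sigma',\cdot)-e(\sigma,\cdot)]\,d\lambda .\tag{28}$$

The function $e$ is lower semicontinuous, and the right side of (28) tends to zero. Every limit point of $\lambda'$ is therefore a minimizer at $\sigma$. By uniqueness, the atoms and weights of $\lambda'$ converge to those of $\lambda$. Dividing (28) by $\sigma'-\sigma$ gives

$$\Theta=\partial_\sigma e_\infty=w_1T_1+w_2T_2 .\tag{29}$$

The temperatures of the phases need not agree, and the physical temperature follows a lever rule. The pressures $P_j=T_j\sigma-u_j+\mu n_j$ differ by $\sigma(T_1-T_2)$.

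For finite $\kappa\ne0$, coexisting phases lie on a common supporting plane of $e^{-\kappa s}$. Where $s$ is differentiable, equating the slopes and the intercepts shows that the phases share the three quantities

$$\mu_j,\qquad T_je^{\kappa s_j},\qquad T_j+\kappa(u_j-\mu_jn_j).\tag{30}$$

By (7), the last of these is the P-temperature. It is therefore $T'$, rather than $cT$, that is common to the phases. As $\kappa\to0$, the conditions (30) reduce to the equality of temperature, pressure and chemical potential. As $\kappa\to\infty$, they reduce to (27).

We next exhibit unequal phase temperatures in a solvable model.

## 6. The heat capacity of a solvable long-range system

Take $V$ sites, each with one ground state and $g$ excited states. Let $t$ be the fraction of excited sites. Particles bind cooperatively, so the lattice is either empty ($n=0$) or full ($n=1$). The energy is

$$E=V\Delta_nf(t),\qquad f(t)=t-\tfrac12t^2,\tag{31}$$

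where $\Delta_0$ and $\Delta_1$ are positive and unequal. Stirling's formula gives, for $n=0$ or $1$,

$$s(\Delta_nf(t),n)=\eta(t)\equiv-t\ln t-(1-t)\ln(1-t)+t\ln g,\tag{32}$$

and $s=-\infty$ elsewhere.

Both $f$ and $\eta$ increase for $0<t<g/(g+1)$. In this range, (26) gives $e_\infty(\eta(t),n)=\Delta(n)f(t)$, where $\Delta(n)=(1-n)\Delta_0+n\Delta_1$. The corresponding $s_\infty$ is continuous for $0<n<1$. For every fixed $q<1$, Theorem 2 therefore yields

$$\frac RV\to\eta(t),\qquad u=\Delta(n)f(t),\qquad\Theta=\frac{\Delta(n)(1-t)}{\ln[g(1-t)/t]},\qquad\mu=(\Delta_1-\Delta_0)f(t).\tag{33}$$

The empty and full phases have equal entropy densities, while their temperatures are in the ratio $\Delta_0:\Delta_1$. The temperature $\Theta$ is their weighted mean. Moving a little energy from the hotter phase to the colder one raises the average entropy, so $s_\infty<s_0$ at all these points. For fixed $q>1$, the limit is instead the constant $\ln(g+1)$.

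At fixed $n$, the derivative $d\Theta/dt$ has the sign of $1/t-\ln[g(1-t)/t]$. For $g=8$ and $t=1/2$, this equals $2-\ln8<0$. The limiting physical heat capacity at constant $V$ and $N$ is thus negative.

Near this point $s_\infty$ is strictly convex in $u$. Applying (19) at three values of $u$ shows that $R$ also fails to be concave in $U$ for all sufficiently large finite $V$. This cannot happen at $q=1$, where (13) makes $R$ concave.

## 7. Conclusions and discussions

We have calculated the Tsallis factor of interacting open systems from their microcanonical entropy. Theorem 1 bounds it at every finite size. Theorem 2 gives its asymptotic form for lattice systems under every scaling of $q$ for which $(1-q)V$ has a limit, and for superstable gases when $(1-q)V\to\infty$. Theorem 3 gives the grand partition function of the P-set. Together with the exact links (6) and (7), these results need neither the temperature-duality assumption nor the closed-gas approximation of [6].

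They also answer the questions left at the end of that paper. The rule for extracting the Tsallis factor holds at constant entropy for systems of any size, and it generally fails at constant volume. A negative physical heat capacity is possible for $q<1$, subject to the bound (14), and it occurs in an explicit long-range model.

The agreement with Gibbs statistics found in [9–11] corresponds to a concave entropy. For a nonconcave entropy, the Tsallis ensemble with fixed $q<1$ differs in general from both the Gibbs and the microcanonical ensembles. It reproduces the microcanonical entropy exactly where that entropy equals its quasiconcave envelope. Elsewhere it mixes phases, and under the conditions of section 5 they obey the isentropic rule (27).

Three limitations remain. The limit theorems require the entropy density (16), so gravitating systems are covered only after a regularization that places them in one of our two classes. For gases we have treated only $\kappa=+\infty$. For fixed $q<1$, we have not proved pointwise convergence of the finite-volume temperature, which shows zigzags in the data of [8].

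## Appendix A

We prove parts (a) and (b) of Theorem 2. Write $\kappa_V=(1-q_V)V$.

*Lower bound.* Measures of finite support suffice in (17). For finite $\kappa$, this holds because the $\nu$-mean of $(y,\phi_\kappa(s(y)))$ lies in the convex hull of the graph of $\phi_\kappa(s)$. For $\kappa=+\infty$, it holds because the mean of $\nu$ lies in $\operatorname{conv}\{s\ge m_\infty(\nu)\}$. For $\kappa=-\infty$, an interior point of $K$ is a finite convex combination of points of $D$ with positive weight on a maximizer of $s$.

Fix $\delta>0$. By continuity, we can choose a triangle with $x$ in its interior and with vertices $x_1,x_2,x_3$, together with finitely supported measures $\nu_k$ of mean $x_k$, such that

$$m_\kappa(\nu_k)>s_\kappa(x)-\delta,\qquad k=1,2,3.\tag{A.1}$$

Choose $r>0$ so small that the triangle still contains a fixed neighbourhood of $x$ when each vertex is moved by at most $r$. By (16), for large $V$ the disc of radius $r$ about each atom $y$ contains at least $e^{V(s(y)-\delta)}$ microstates. Replace each atom of $\nu_k$ by the uniform distribution on these microstates. The result is a distribution $\pi^{(k)}$ whose mean density is within $r$ of $x_k$.

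For large $V$, some convex combination $\pi=\sum_k\theta_k\pi^{(k)}$ therefore has mean density exactly $x_V$. By (10),

$$\frac{R(Vx_V)}V\ge m_{\kappa_V}\Big(\sum_k\theta_k\nu_k\Big)-\delta\ge\min_km_{\kappa_V}(\nu_k)-\delta .\tag{A.2}$$

The three measures are fixed, so $m_{\kappa_V}(\nu_k)\to m_\kappa(\nu_k)$. The lower limit is thus at least $s_\kappa(x)-2\delta$, and $\delta$ is arbitrary.

*Upper bound.* Fix $\delta>0$. By (16) and compactness, the possible densities are covered by finitely many discs of radius less than $\delta$, with centres $z_j$, such that the following holds for large $V$. A disc with $z_j\in D$ contains at most $e^{V(s(z_j)+\delta)}$ microstates, and a disc with $z_j\notin D$ is empty.

Assign each microstate to one disc that contains it. This gives a partition into $M$ sets, with $M$ bounded independently of $V$. Let $w_j$ be their weights under the maximizing $\pi$, and let $\tilde\nu_V$ put mass $w_j$ at $z_j$. By (11),

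$$\frac{R(Vx_V)}V\le m_{\kappa_V}(\tilde\nu_V)+\delta+\frac{\ln M}V .\tag{A.3}$$

Now let $\delta=\delta_V$ tend to zero so slowly that (A.3) remains valid and $\ln M=o(V)$. If $\kappa=-\infty$, the bound $m_{\kappa_V}\le\max s$ completes the proof.

Otherwise, take any subsequence along which $\nu_V\to\nu$ weakly. The measure $\tilde\nu_V$ is obtained from $\nu_V$ by displacements of at most $\delta_V$, so it has the same limit. Hence $\nu$ is carried by $D$ and has mean $x$.

For finite $\kappa'<\kappa$, we eventually have $m_{\kappa_V}\le m_{\kappa'}$. The function $\phi_{\kappa'}(s)$ is bounded and upper semicontinuous on $D$, so $\limsup m_{\kappa'}(\tilde\nu_V)\le m_{\kappa'}(\nu)$. Letting $\kappa'\uparrow\kappa$, we obtain along the subsequence

$$\limsup\frac{R(Vx_V)}V\le m_\kappa(\nu)\le s_\kappa(x).\tag{A.4}$$

Every subsequence has a weakly convergent further subsequence. Together with the lower bound, this proves (19). It also forces $m_\kappa(\nu)=s_\kappa(x)$, which is part (b).

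## Appendix B

Write $H(y)=u-\mu n$. In both classes of systems, $H(y_i)$ is bounded below, and the microstates with $H(y_i)\le h$ have their densities in a compact set independent of $V$. For gases, both facts follow from superstability. Covering that set by finitely many discs and using (16), we get

$$\limsup_{V\to\infty}\frac1V\ln\#\{i:H(y_i)\le h\}\le W(h,\mu).\tag{B.1}$$

*Proof of Theorem 2(c).* The lower bound of Appendix A uses only finitely many small discs, so it applies unchanged.

For the upper bound, take $\sigma>s_\infty(x)$ and put $G=\operatorname{conv}\{s\ge\sigma\}$. By continuity, $G$ misses a neighbourhood of $x$. If $G$ is nonempty, there is therefore a vector $(b_1,b_2)$ with $\inf_{y\in G}(b_1,b_2)\cdot(y-x)>0$. Since $G$ is preserved by increasing $u$, we have $b_1\ge0$. Since $u$ is bounded below on $G$, a small increase of $b_1$ preserves the strict separation, so we may take $b_1>0$.

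Hence there are $\mu$ and $\gamma>0$ with $W(H(x)+\gamma,\mu)\le\sigma$. If $G$ is empty, this holds for any $\mu$ and $\gamma$.

The inequality (3) is valid for infinite sums and for integrals. Apply it with $b=2(1,-\mu)/(\varepsilon V\gamma)$, so that

$$\ell_i=\big[1-2(H(y_i)-H(x_V))/\gamma\big]_+ .$$

For large $V$, these numbers vanish when $H(y_i)>H(x)+\gamma$, and they are bounded by a constant $L$. By (B.1),

$$\frac{R(Vx_V)}V\le\sigma+\frac{\ln L}{\kappa_V}+o(1).\tag{B.2}$$

Letting $V\to\infty$ and then $\sigma\downarrow s_\infty(x)$ proves the claim.

*Proof of Theorem 3.* Put $h_V=T'_V/(\varepsilon V)$. The terms of $Z'$ are $[1-H(y_i)/h_V]_+^{1/\varepsilon}$. Since $1/h_V=O(V)$, they are bounded by a fixed power of $V$. For any $\delta>0$ and large $V$, they vanish when $H(y_i)>h+\delta$. By (B.1), the upper limit of $V^{-1}\ln Z'$ is at most $W(h+\delta,\mu)$.

Conversely, choose $y$ with $H(y)\le h-\delta$ and $s(y)\ge W(h-\delta,\mu)-\delta$. On a small disc about $y$ we have $H\le h-\delta/2$, so the corresponding terms exceed a positive constant for large $V$. By (16), the lower limit is at least $W(h-\delta,\mu)-\delta$. Letting $\delta\to0$ gives (23).
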